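# Volume doubling under CD(0,n) from a nearest-point projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pajot and Russ proved that a weighted graph of bounded geometry satisfying the Bakry–Émery condition $CD(0,n)$ is volume doubling. We give a short, self-contained proof with an explicit constant. We project a multiple of the heat kernel, in $\ell^2$, onto the convex set of functions of slope at most one, and test the projection against three competitors. The proof uses no nonlinear heat equation, no Li–Yau or Harnack inequality, and no substitute for the chain rule.

## 1. The theorem

Let $V$ be a finite or countable set, $\mu:V\to(0,\infty)$ a measure, and $p$ a Markov kernel on $V$. Call $y$ a *neighbour* of $x$ if $p(x,y)>0$; loops are allowed. As in [PR], we say that $(V,p,\mu)$ is a *weighted graph with bounded geometry* if it is connected and, for some $\alpha\in(0,1]$,

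$$\mu(x)p(x,y)=\mu(y)p(y,x)\quad\text{for all }x,y,\qquad p(x,y)\ge\alpha\quad\text{whenever }p(x,y)>0.$$

Each vertex then has at most $1/\alpha$ neighbours. Let $d$ be the graph distance and $B(x,r)=\{y:d(x,y)\le r\}$. Put

$$\Delta f(x)=\sum_y p(x,y)\big(f(y)-f(x)\big),\qquad 2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,$$

and $\Gamma f=\Gamma(f,f)$, so that

$$2\Gamma f(x)=\sum_y p(x,y)\big(f(y)-f(x)\big)^2 .$$

The Bakry–Émery condition $CD(0,n)$ says that, for every $f:V\to\mathbb R$,

$$\Gamma_2f:=\tfrac12\Delta\Gamma f-\Gamma(f,\Delta f)\ \ge\ \tfrac1n(\Delta f)^2 .$$

**Theorem.** *Let $(V,p,\mu)$ be a finite or infinite weighted graph with bounded geometry that satisfies $CD(0,n)$ for some $n\in[1,\infty)$. Then, for all $o\in V$ and all $r>0$,*

$$\mu(B(o,2r))\le 2^{241\,n\,\alpha^{-3/2}}\,\mu(B(o,r)).$$

### Previous results

Horn, Lin, Liu and Yau [HLLY] proved doubling under the stronger, nonlinear curvature condition $CDE'$. Under $CD(0,n)$ itself, doubling is due to Münch [M] for finite graphs. Pajot and Russ [PR, Theorem 1.1] proved the theorem above with an unspecified constant $C(n,\alpha)$.

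The proofs in [M] and [PR] compensate for the missing chain rule with the modified heat equation $\partial_tu=\Delta u+\Gamma u$. Besides the classical gradient estimate for the linear heat flow, the proof in [PR] needs:

1. global existence for the modified equation;
2. a gradient bound for its solutions, by a maximum principle;
3. upper and lower comparisons of $e^{\gamma u}$ with the linear flow;
4. a Li–Yau inequality, by a second maximum principle;
5. a Harnack inequality, by chaining along paths;
6. separate final arguments for large and small radii.

Later work assumes only $CD(0,\infty)$, that is $\Gamma_2\ge0$, but restricts the graph or the measure.

- Blachar, Pajot and Salez [BPS] treat edge-regular graphs by reduction to $CD(0,n)$.
- Guo, Huang and Huang [GHH] treat unweighted graphs of bounded degree. They also use the modified equation and its Li–Yau and Harnack inequalities.
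- Ding, Liu and Zhou [DLZ] treat weighted graphs with $\sup\mu/\inf\mu<\infty$, an assumption not made here. They combine a log-Harnack inequality, entropy estimates, a preliminary polynomial growth bound and the modified equation.

### What is new

The contribution of this note is the proof, together with the explicit constant. We keep only the linear gradient estimate, which is reproved as Lemma 1. Items 1–6 are replaced by one lemma on a Hilbert space projection and a short iteration. All radii, and finite and infinite graphs, are handled at once. Apart from elementary analysis, the only result used without proof is the projection theorem for closed convex sets.

The constant is not optimised. For large radii, the method of [M, PR] gives a better dependence on $\alpha$. Section 3, which is not needed for the theorem, shows that the same argument also gives the doubling theorem of [GHH].

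Projection onto functions of bounded slope is familiar from the sandpile models of Prigozhin [P] and Aronsson, Evans and Wu [AEW]; see [MT] for graphs. In that language, we pour a mass $a$ of sand near $o$. Curvature confines the steep part of the pile to a set of measure $O(a/r)$, so each doubling of the mass raises the pile by a fixed multiple of $r$. But the mass $r\mu(B(o,2r))$ only reaches height $O(r)$.

Obtaining an energy bound from the invariance of a convex set under a semigroup or resolvent, as in Step 1 below, is also a classical device [BS, O]. To our knowledge, these ideas have not previously been used to prove volume doubling.

## 2. The proof

### Preliminaries

Write $\ell^q=\ell^q(V,\mu)$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $\ell^2$. By reversibility, the Markov operator $I+\Delta$ is a contraction of $\ell^1$ and $\ell^2$, is self-adjoint on $\ell^2$, and preserves $\mu$-integrals. Hence the heat semigroup

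$$P_t=e^{t\Delta}=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}(I+\Delta)^k$$

is given by Markov kernels, is self-adjoint on $\ell^2$, and is smooth in $t$ in the operator norms of $\ell^1$ and $\ell^2$. By its definition, $\Gamma$ is a bounded bilinear map $\ell^2\times\ell^2\to\ell^1$, and

$$\sum_x\Gamma f(x)\,\mu(x)=-\langle f,\Delta f\rangle\qquad(f\in\ell^2).\tag{1}$$

The central object is the set

$$K=\{f\in\ell^2:\ 2\Gamma f(x)\le1\text{ for all }x\in V\}.$$

It is closed and convex, because each $f\mapsto\Gamma f(x)$ is a continuous nonnegative quadratic form. It contains every finitely supported $1$-Lipschitz function. Conversely, since $p\ge\alpha$ on edges,

$$|f(x)-f(y)|\le d(x,y)/\sqrt\alpha\qquad(f\in K).\tag{2}$$

Curvature enters only through the following classical estimate; see [BL] for diffusions and [LL] for graphs.

**Lemma 1.** *If $f\in K$ and $t>0$, then $P_tf\in K$ and, at every vertex,*

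$$|\Delta P_tf|\le\tfrac12\sqrt{n/t},\qquad |P_tf-f|\le\sqrt{nt}.$$

*Proof.* For $0\le s\le t$ put $u_s=P_{t-s}f$. Differentiate in $\ell^1$, then use $CD(0,n)$ and Jensen's inequality:

$$\frac{d}{ds}P_s\Gamma u_s=2P_s\Gamma_2u_s\ge\frac2nP_s\big((\Delta u_s)^2\big)\ge\frac2n(P_s\Delta u_s)^2=\frac2n(\Delta P_tf)^2 .$$

Integrating over $[0,t]$ gives

$$\Gamma P_tf+\frac{2t}{n}(\Delta P_tf)^2\le P_t\Gamma f\le\frac12 .$$

This proves the first two claims. The third follows from $P_tf-f=\int_0^t\Delta P_sf\,ds$. ∎

Now fix $o\in V$ and $r>0$, and set

$$B=B(o,r),\qquad t=\frac{r^2}{4n},\qquad \rho=\frac{P_t\mathbf 1_{\{o\}}}{\mu(o)}\in\ell^2 .$$

Then $\rho\ge0$, and $\langle\rho,g\rangle=P_tg(o)$ for all $g\in\ell^2$. So Lemma 1 gives

$$|\langle\rho,\Delta g\rangle|\le\frac nr,\qquad |\langle\rho,g\rangle-g(o)|\le\frac r2\qquad(g\in K).\tag{3}$$

The cones $c_R=\max\{R-d(o,\cdot),0\}$ belong to $K$. Since $c_r\le r\mathbf 1_B$ and $c_r(o)=r$, the second inequality in (3) yields

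$$\langle\rho,\mathbf 1_B\rangle\ge\tfrac12 .\tag{4}$$

### The projection

**Lemma 2.** *Let $a\ge r\mu(B)$, and let $f$ be the point of $K$ nearest to $a\rho$ in $\ell^2$. Then*

$$\|f\|^2\ge\frac{\alpha r a}{20n}.$$

*Proof.* Put $w=a\rho-f$. By the projection theorem, $f$ exists and

$$\langle w,g-f\rangle\le0\qquad\text{for all }g\in K.\tag{5}$$

We make three choices of $g$.

*Step 1: $g=P_sf$.* This lies in $K$ by Lemma 1. Dividing (5) by $s$ and letting $s\downarrow0$ gives $\langle w,\Delta f\rangle\le0$. Let $S=\{x:2\Gamma f(x)=1\}$. By (1) and (3),

$$\tfrac12\mu(S)\le-\langle f,\Delta f\rangle\le-a\langle\rho,\Delta f\rangle\le\frac{an}{r}.$$

Let $N$ be the set of vertices that have a neighbour in $S$. By reversibility,

$$\alpha\mu(N)\le\sum_{x\in V}\sum_{y\in S}\mu(x)p(x,y)=\mu(S).$$

Therefore $E=B\cup S\cup N$ satisfies

$$\mu(E)\le\frac ar+\frac{2an}{r}+\frac{2an}{\alpha r}\le\frac{5an}{\alpha r}.\tag{6}$$

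*Step 2: $g=f\pm\varepsilon\mathbf 1_{\{x\}}$ with $x\notin E$.* Changing $f(x)$ affects $\Gamma f$ only at $x$ and its finitely many neighbours. At all these vertices $2\Gamma f<1$. So for small $\varepsilon>0$ both functions lie in $K$, and (5) forces $w(x)=0$. Thus $w$ vanishes outside $E$. Since $w\in\ell^2$ and $\mu(E)<\infty$, it follows that $w\in\ell^1$.

*Step 3: $g=c_R$.* Divide (5) by $R$ and let $R\to\infty$. We have $0\le c_R/R\le1$ and $c_R/R\to1$ pointwise, so dominated convergence gives

$$\langle w,\mathbf 1_E\rangle=\sum_xw(x)\mu(x)\le0 .$$

Together with (4) and the Cauchy–Schwarz inequality, this yields

$$\frac a2\le\langle a\rho,\mathbf 1_E\rangle\le\langle f,\mathbf 1_E\rangle\le\|f\|\sqrt{\mu(E)} .$$

Squaring and using (6) proves the lemma. ∎

### Proof of the theorem

For $a>0$ define

$$h(a)=\sup_{g\in K}\Big(\langle\rho,g\rangle-\frac{\|g\|^2}{2a}\Big).$$

The function $h$ is nondecreasing, and $h\ge0$ because $0\in K$. The expression in parentheses equals $(\|a\rho\|^2-\|a\rho-g\|^2)/(2a)$. So the supremum is attained at the point $f\in K$ nearest to $a\rho$. Using this same $f$ as a competitor for $h(2a)$, we get from Lemma 2

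$$h(2a)\ge h(a)+\frac{\|f\|^2}{4a}\ge h(a)+\frac{\alpha r}{80n}\qquad\text{for all }a\ge r\mu(B).\tag{7}$$

Next let $B'=B(o,2r)$. For $g\in K$ and $y\in B'$, we combine (2), (3) and the inequality $z\le\frac{z^2}{2r}+\frac r2$ to get

$$\langle\rho,g\rangle\le g(y)+\frac{2r}{\sqrt\alpha}+\frac r2\le\frac{g(y)^2}{2r}+\frac{3r}{\sqrt\alpha}.$$

Averaging over $y\in B'$ with respect to $\mu$ shows that

$$h\big(r\mu(B')\big)\le\frac{3r}{\sqrt\alpha}.\tag{8}$$

Let $k\ge0$ be the integer with $2^k\le\mu(B')/\mu(B)<2^{k+1}$. Applying (7) $k$ times and then (8), we find

$$k\,\frac{\alpha r}{80n}\le h\big(2^kr\mu(B)\big)\le h\big(r\mu(B')\big)\le\frac{3r}{\sqrt\alpha}.$$

Hence $k\le240\,n\alpha^{-3/2}$, and $\mu(B')/\mu(B)<2^{k+1}\le2^{241\,n\alpha^{-3/2}}$. ∎

## 3. A complement: unweighted graphs under CD(0,∞)

The proof used $CD(0,n)$ only through the conclusions of Lemma 1. Guo, Huang and Huang showed how to obtain such estimates without a dimension term on unweighted graphs. Their doubling theorem therefore follows too, without the nonlinear part of their argument.

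**Corollary** ([GHH], here with an explicit constant). *Let $G$ be a connected simple graph of maximum degree $D$, where $1\le D<\infty$. Suppose that its Laplacian $Lf(x)=\sum_{y\sim x}(f(y)-f(x))$ satisfies $CD(0,\infty)$. Then, for every vertex $o$ and every $r>0$,*

$$|B(o,2r)|\le2^{241D^{5/2}(D+3)}\,|B(o,r)| .$$

*Proof.* Take for $\mu$ the counting measure and for $p$ the kernel of $I+L/D$. Then $\Delta=L/D$, and we may take $\alpha=1/D$. The form $\Gamma_2$ associated with $L$ is $\Gamma_2^L=D^2\Gamma_2$.

By [GHH, Proposition 3.2], every function $f$ satisfies

$$(L^2f-2Lf)^2\le4D(D+3)\,\Gamma_2^Lf .$$

At a vertex $x$, this comes from the Cauchy–Schwarz inequality for the nonnegative form $\Gamma_2^L(\cdot,\cdot)(x)$, applied to $f$ and $\mathbf 1_{\{x\}}$. Equivalently,

$$\Gamma_2f\ge\tfrac1n(Tf)^2,\qquad\text{where } n=D(D+3)\text{ and } T=\big(I-\tfrac D2\Delta\big)\Delta .$$

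The operator $T$ commutes with the heat semigroup. So, for $f\in K$, the computation in Lemma 1 gives $P_tf\in K$ and $|TP_tf|\le\frac12\sqrt{n/t}$. Following [GHH], we invert $I-\frac D2\Delta$:

$$\Delta P_tf=\int_0^\infty e^{-s}\,P_{Ds/2}\,TP_tf\,ds .$$

Each $P_{Ds/2}$ is a Markov operator, so $|\Delta P_tf|\le\frac12\sqrt{n/t}$, and hence $|P_tf-f|\le\sqrt{nt}$. All conclusions of Lemma 1 therefore hold, and the rest of Section 2 applies unchanged. ∎
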